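\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Noncommutative localization and higher signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every group we construct a ring of even-degree cohomology classes
whose higher signatures survive noncommutative localization in
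algebraic $L$-theory. These higher signatures are invariants of rational
homology equivalence and of cutting and pasting, and they force middle
$L^2$-homology to be non-zero. They occur in every even degree for
nilpotent groups, and for a class of such groups they are the only
rational obstructions to making a manifold $L^2$-acyclic by a bordism.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Ranicki \cite{R09} studied the effect of a noncommutative localization
$A\to\sigma^{-1}A$ on algebraic $L$-theory by means of localization
exact sequences. In topology $A$ is a group ring $\Z[\pi]$, and the basic
elements of $L^n(A)$ are the symmetric signatures of closed oriented
manifolds $M$ with a map $u:M\to B\pi$. The Novikov conjecture asserts
that the symmetric signature determines the {\it higher signatures}
$$\sign_x(M)~=~\langle u^*x\cup L(M),[M]\rangle\qquad(x\in H^*(\pi;\Q))~.$$

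The {\it survival problem} is to decide which higher signatures can
still be recovered after localization. Two localizations are of
particular interest. The first inverts the set $\Sigma$ of square
matrices over $\Z[\pi]$ whose augmentation is invertible. It governs
surgery up to homology equivalence \cite{CS,Vogel}. The second is
Linnell's skew field $D(\pi)$, which computes $L^2$-Betti numbers when
$\pi$ is torsion-free and satisfies the Atiyah conjecture. For
$\pi=\Z^n$ only the ordinary signature survives. The classical examples
of higher signatures with coefficients in a field come from flat
indefinite hermitian bundles \cite{Meyer,Lusztig}. Their characteristic
classes are bounded, so in positive degrees they vanish on amenable
groups \cite{Gromov}. We shall see that higher signatures of every even
degree can nevertheless survive for nilpotent groups.
\medskip

Let $\Gamma$ be a free abelian group of finite rank. Call a
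homomorphism $\phi:\pi\to\Gamma$ {\it anisotropic} if it factors through
a finitely generated torsion-free nilpotent group $Q$ in such a way that
any two commuting elements of $Q$ have linearly dependent images in
$\Gamma$. Let
$$\cA(\pi)~\subseteq~H^{\rm even}(\pi;\Q)$$
be the subalgebra generated by the images of $H^{\rm even}(\Gamma;\Q)$
under all the anisotropic homomorphisms.
\medskip

In \S1 and \S2 we prove the algebraic result on which the paper rests
(Theorems \ref{hered}, \ref{inj}):

\begin{theorem}\label{A}
Let $G$ be a torsion-free group satisfying the Atiyah conjecture, and
let $\phi:G\to\Gamma$ be an anisotropic epimorphism with kernel $N$.
The crossed product $A=D(N)*\Gamma$ is hereditary, and the localization
maps $L_{2m}(A)\to L_{2m}(D(G))$ are injective.
\end{theorem}

In \S3 we apply it to manifolds. An open book is allowed to have empty
binding, and $b_m^{(2)}(M;\pi)$ is the $L^2$-Betti number of the
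$\pi$-cover of $M$.

\begin{theorem}\label{B}
Let $\pi$ be any group, $x\in\cA(\pi)$, and $M$ a closed
$2m$-dimensional manifold over $B\pi$.\\
{\rm (i)} $\sign_x(M)$ depends only on the image of the symmetric
signature in $L^{2m}(\Sigma^{-1}\Z[\pi])$. If $M'\to M$ has positive
degree and induces isomorphisms in rational homology then
$\sign_x(M')=\sign_x(M)$.\\
{\rm (ii)} $\sign_x$ is a cut-and-paste invariant, and it vanishes on
open books.\\
{\rm (iii)} If $\pi$ is torsion-free and satisfies the Atiyah
conjecture, and $\sign_x(M)\neq0$, then $b_m^{(2)}(M;\pi)\geq1$.
\end{theorem}

For nilpotent groups anisotropy is exactly the right condition.

\begin{theorem}\label{C}
Let $G$ be a finitely generated torsion-free nilpotent group and
$\phi:G\to\Gamma$ a homomorphism. Consider the higher signatures of all
the classes in $\phi^*H^{\rm even}(\Gamma;\Q)$. The following are
equivalent:\\
{\rm (a)} $\phi$ is not injective on any subgroup $\Z^2\subseteq G$;\\
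{\rm (b)} they are invariant under rational homology equivalences of
positive degree;\\
{\rm (c)} they are cut-and-paste invariants;\\
{\rm (d)} they vanish on open books;\\
{\rm (e)} they vanish on $L^2$-acyclic manifolds over $BG$.
\end{theorem}

\begin{corollary}\label{D}
{\rm (i)} Let $M$ be a closed connected manifold and
$V\subseteq H^1(M;\Q)$ a subspace. Suppose that the image of
$H_2(M;\Q)\to\Lambda^2V^*$ contains no non-zero decomposable vector.
Then Theorem \ref{B} applies to all the numbers
$$\langle v_1\cup\dots\cup v_{2j}\cup L(M),[M]\rangle\qquad(v_i\in V)~.$$
{\rm (ii)} In every even dimension $2m\geq4$ there is a closed stably
parallelizable manifold, with torsion-free nilpotent fundamental group
$G$, no positive multiple of which is bordant over $BG$ to an open book
or to a manifold with $b_m^{(2)}=0$.
\end{corollary}

In \S4 we solve the survival problem for $D(G)$ completely, in all even
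dimensions, for the following groups.

\begin{theorem}\label{E}
Let $G=G_1\times\dots\times G_r\neq1$, where each $G_i$ is finitely
generated and torsion-free, and has an anisotropic epimorphism
$G_i\to\Gamma_i$ with central kernel. For a closed manifold $M$ over
$BG$ of dimension $2m$ the following are equivalent:\\
{\rm (a)} the intersection form on $H_m(M;D(G))$ has finite order in the
Witt group;\\
{\rm (b)} $\sign_x(M)=0$ for all
$x\in H^{\rm even}(\Gamma_1;\Q)\otimes\dots\otimes H^{\rm even}(\Gamma_r;\Q)$.\\
If $m\geq3$ they are also equivalent to:\\
{\rm (c)} a positive multiple of $M$ is bordant over $BG$ to an
$L^2$-acyclic manifold.
\end{theorem}

The factors $G_i$ may be infinite cyclic groups, free nilpotent groups
of class two, the class two quotients of surface groups of genus
$\geq2$, or the integral quaternionic Heisenberg group. For $G=\Z^n$
condition (b) says that the signature is zero. That case, and the use of
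the Witt group of the fraction field to study bordism of $L^2$-acyclic
manifolds, are due to Cappell, Davis and Weinberger, in work of which we
know no published account.
\medskip

Cutting and pasting over a space was introduced in \cite{KKNO}, and
related to flat bundles by Neumann \cite{Neumann}. Higher signatures
were shown to be cut-and-paste invariant in \cite{LLP,LLK} under a
hypothesis on the cutting hypersurface; Theorem \ref{B} makes no such
hypothesis. Quinn \cite{Quinn} found the obstruction to an open book
structure in high dimensions, and Corollary \ref{D} shows that for
nilpotent groups it is not determined by the signature. We do not
determine all the surviving classes for a general group: Example
\ref{bundle} shows that the method also reaches classes outside
$\cA(\pi)$.
\medskip

Groups are countable, modules are right modules, and manifolds are
compact, smooth and oriented.

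\section{Hereditary crossed products}

We show that a module of codimension $\geq2$ over a crossed product
degenerates to a finite-dimensional module over a subgroup of rank two
(Lemma \ref{degen}). Such a module can be pushed down a central series
until it produces two commuting elements (Lemma \ref{push}, Proposition
\ref{nofd}).

\begin{remark}
Hereditary quantum tori were discovered by McConnell and Pettit
\cite{MP}. Lemma \ref{degen} is in substance a case of the work of
Brookes \cite{Brookes} and Brookes and Groves \cite{BG}, and the
compactness arguments below go back to Bieri and Strebel \cite{BS}. We
give full proofs.
\end{remark}

Let $E$ be a skew field and $\Lambda$ a free abelian group of finite
rank. A {\it crossed product} $A=E*\Lambda$ is a $\Lambda$-graded ring
with degree zero part $E$ and a unit in every degree. It is an iterated
skew Laurent polynomial ring, hence a noetherian domain of finite global
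dimension, and its non-zero homogeneous elements are units. Write
$\supp(a)\subset\Lambda$ for the set of degrees occurring in $a$, and
$A(B)$ for the subring supported on a subgroup $B$. If $B$ is a direct
summand then $A(B)\setminus\{0\}$ is an Ore set in $A$, and the
localization is a crossed product of the fraction field of $A(B)$ with
$\Lambda/B$.

Let $I\subseteq A$ be a right ideal and $\chi:\Lambda\to\R$ a
homomorphism. Consider the elements of $I$ supported on $\{\chi\geq0\}$.
Their parts supported on $\ker\chi$ form a right ideal
$I_\chi\subseteq A(\ker\chi)$. Thus $1\in I_\chi$ if and only if $I$
contains an element $1-a$ with $\chi>0$ on $\supp(a)$. For every
subgroup $C\subseteq\Lambda$
\begin{equation}\label{star}
I\cap A(C)\neq0\quad\Longrightarrow\quad I_\chi\cap A(C\cap\ker\chi)\neq0~.
\end{equation}
To see this, multiply a non-zero element of $I\cap A(C)$ on the right by
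the inverse of a term on which $\chi$ is least.

For $\Lambda\neq0$ call $I$ {\it large} if $I\cap A(C)\neq0$ for every
direct summand $C\subset\Lambda$ of corank one.

\begin{lemma}\label{degen}
If $A$ has a large proper right ideal $I$ then there is a subgroup
$B\subseteq\Lambda$ of rank two such that $A(B)$ has a non-zero module
which is finite-dimensional over $E$.
\end{lemma}

\begin{proof}
We use induction on the rank of $\Lambda$. In rank one a large ideal
meets $E\setminus\{0\}$ and so is not proper. Assume that the rank is at
least two.

Suppose first that $1\notin I_\chi$ for some $\chi\neq0$. The direct
summand $K=\ker\chi$ is non-zero, by \eqref{star} with $C=\Lambda$.
Write $\Lambda=K\oplus K''$. If $K'\subset K$ is a summand of corank one,
\eqref{star} with $C=K'\oplus K''$ gives $I_\chi\cap A(K')\neq0$. So
$I_\chi$ is a large proper right ideal of $A(K)$, and the inductive
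hypothesis applies.

Otherwise $1\in I_\chi$ for all $\chi\neq0$. Identify $\Lambda$ with
$\Z^n\subset\R^n$. Positivity on a finite set is an open condition on
$\chi$, and the unit sphere is compact. Hence there are
$a_1,\dots,a_p\in A$ and $\epsilon>0$ such that $1-a_i\in I$, and every
unit vector $\chi$ is $\geq\epsilon$ on the support of some $a_i$. Let
$c$ bound $|\beta|^2$ on these supports. Given a homogeneous element $g$
of degree $\gamma$ with $|\gamma|>c/2\epsilon$, choose $a_i$ for
$\chi=-\gamma/|\gamma|$. Then $g\equiv a_ig \pmod I$, and
$$|\gamma+\beta|^2~\leq~|\gamma|^2-2\epsilon|\gamma|+c~<~|\gamma|^2
\qquad(\beta\in\supp(a_i))~.$$
By induction on the integer $|\gamma|^2$, the module $A/I$ is spanned by
finitely many homogeneous components of $A$. It is therefore non-zero
and finite-dimensional over $E$, and any $B$ of rank two will do.
\end{proof}

\begin{lemma}\label{push}
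Let $\Lambda=\Z s\oplus\Z^2$, and let $F$ be the fraction field of
$A(\Z s)$. Suppose that the localization $F*\Z^2$ of $A$ has a non-zero
module $V$ which is finite-dimensional over $F$. Then there is a
subgroup $B\subset\Lambda$ of rank two, with $B\cap\Z s=0$, such that
$A(B)$ has a non-zero module which is finite-dimensional over $E$.
\end{lemma}

\begin{proof}
Choose $0\neq v\in V$ and put $I=\{a\in A: va=0\}$. If $g$ is a
homogeneous unit of degree $\gamma\notin\Z s$ then $v,vg,vg^2,\dots$ are
linearly dependent over $F$. Clearing denominators gives
\begin{equation}\label{dep}
I\cap A(\Z s+\Z\gamma)~\neq~0~.
\end{equation}

We claim that $1\notin I_\chi$ for some $\chi$ with $\chi(s)=1$. This
implies the lemma, as follows. The group $K=\ker\chi$ meets $\Z s$
trivially, so has rank at most two, and it is non-zero by \eqref{star}.
Each summand of $K$ of corank one is of the form $K\cap(\Z s+\Z\gamma)$
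with $\gamma\notin\Z s$. By \eqref{star} and \eqref{dep} the proper
right ideal $I_\chi$ is large, and Lemma \ref{degen} provides
$B\subseteq K$.

Suppose that the claim is false, and write $\chi=(1,\xi)$ with
$\xi\in\R^2$. Let $\gamma$ be one of the four vectors
$(\pm1,0),(0,\pm1)$ of $\Z^2$. Take a non-zero element as in
\eqref{dep}. Among its terms of least $\gamma$-degree choose the one of
least $s$-degree, and multiply on the right by its inverse. The result
is an element $1-a_\gamma\in I$ such that $\chi\geq1$ on
$\supp(a_\gamma)$ whenever $\xi(\gamma)$ is large enough. These four
elements deal with all $\xi$ outside a compact set. By compactness there
are therefore $a_1,\dots,a_p\in A$ and $\epsilon>0$ such that
$1-a_i\in I$, and every $(1,\xi)$ is $\geq\epsilon$ on the support of
some $a_i$.

Choose $\delta>0$ with $\delta|\beta'|^2\leq\epsilon/2$ for all
$(j',\beta')$ in these supports, and define
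$$\Psi(j,\beta)~=~j-\delta|\beta|^2~.$$
Given $(j,\beta)$, choose $a_i$ for $\xi=-2\delta\beta$. For
$(j',\beta')\in\supp(a_i)$ we have
$$\Psi(j+j',\beta+\beta')-\Psi(j,\beta)~=~
j'+\xi(\beta')-\delta|\beta'|^2~\geq~\epsilon/2~.$$
Since $vg=va_ig$ for all $g$, iteration shows that for every $T$ the
vector $v$ is a finite sum of vectors $vg$ with $g$ homogeneous and
$\Psi(\deg g)\geq T$.

Let $\ord:F\to\Z\cup\{\infty\}$ be the valuation given on $A(\Z s)$ by
the least $s$-degree. Conjugation by a homogeneous unit preserves it.
Choose an $F$-basis $e_1,\dots,e_d$ of $V$ and put
$\nu(\sum e_ic_i)=\min\ord(c_i)$. There is a constant $\kappa$ such that
$$\nu(wg)~\geq~\nu(w)+j-\kappa|\beta|\qquad(w\in V,~\deg g=(j,\beta))~.$$
Indeed, $g$ is the product of at most $2|\beta|$ factors taken from four
fixed units, each of which lowers $\nu$ by a bounded amount, and an
element of $F$ of order $j$. If $\Psi(j,\beta)\geq T$ then
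$j-\kappa|\beta|\geq T-\kappa^2/4\delta$. Hence
$\nu(v)\geq\nu(v)+T-\kappa^2/4\delta$ for all $T$. This is impossible,
as $v\neq0$.
\end{proof}

\begin{hypothesis}\label{hyp}
From now on $G$ is a torsion-free group which satisfies the Atiyah
conjecture over $\Q$. Equivalently, the division closure $D(G)$ of
$\Q[G]$ in the algebra of operators affiliated to the group von Neumann
algebra is a skew field.
\end{hypothesis}

We use the following standard facts (\cite{Linnell},
\cite[Chapter 10]{Lueck}). The hypothesis passes to subgroups $H$, with
$D(H)\subseteq D(G)$. The involution $g\mapsto g^{-1}$ extends to
$D(G)$, and $b_i^{(2)}(M;G)=\dim H_i(M;D(G))$. If $N$ is normal and
$G/N=\Gamma$ is free abelian of finite rank, then $D(N)$ and $G$
generate a crossed product $D(N)*\Gamma$ with fraction field $D(G)$. The
hypothesis holds for torsion-free nilpotent groups, for which $D(G)$ is
the Ore fraction field of $\Q[G]$. More generally it holds for all
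locally indicable groups \cite{JL}.

\begin{prop}\label{nofd}
Let $\phi:G\to\Gamma$ be an anisotropic epimorphism with kernel $N$, and
let $B\subseteq\Gamma$ have rank two. Then $D(N)*B$ has no non-zero
module which is finite-dimensional over $D(N)$.
\end{prop}

\begin{proof}
Replacing the group $Q$ in the definition of anisotropy by the image of
$G$, we may write $Q=G/P$ with $P\subseteq N$. Intersect $N/P$ with the
upper central series of $Q$, whose factors are torsion-free, and refine.
This gives normal subgroups
$$N=N_0\supset N_1\supset\dots\supset N_l=P$$
of $G$, with $N_i/N_{i+1}$ infinite cyclic and central in $G/N_{i+1}$.

Suppose that the proposition fails. We construct subgroups
$B_i\cong\Z^2$ of $G/N_i$, mapping injectively to $\Gamma$, such that
$D(N_i)*B_i$ has a non-zero module of finite dimension over $D(N_i)$.
Start with $B_0=B$. The last group $B_l\subseteq Q$ will contradict
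anisotropy.

Given $B_i$, let $H\subseteq G$ be its preimage. Let $V$ be the module,
with basis $e_1,\dots,e_d$ over $F=D(N_i)$. The skew field $F$ is the
fraction field of $D(N_{i+1})*\Z s$, where $\Z s=N_i/N_{i+1}$. Since $s$
is central, the valuation $\ord$ of $F$ is invariant under conjugation
by $H$. For $g\in H$ define $U(g)\in GL_d(F)$ by
$e_jg=\sum_ke_kU(g)_{kj}$. Then
$$U(gh)~=~U(h)\cdot h^{-1}U(g)h~.$$
Taking the order of the Dieudonn\'e determinant, we obtain a
homomorphism
$$H\to\Z~;~g\mapsto\ord\det U(g)~.$$
For $g\in N_i$ the matrix $U(g)$ is $g$ times the identity, so the value
of this homomorphism is $d\cdot\ord(g)$. The commutators of $H$ lie in
$N_i$ and are sent to zero, so they lie in $N_{i+1}$. Thus
$\Lambda=H/N_{i+1}$ is abelian, and $\Lambda\cong\Z s\oplus\Z^2$. Apply
Lemma \ref{push} to $D(N_{i+1})*\Lambda$, whose localization is
$F*B_i$. It gives a subgroup $B_{i+1}\subset\Lambda$ which maps
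injectively to $B_i$ and has the required module.
\end{proof}

\begin{theorem}\label{hered}
Let $\phi:G\to\Gamma$ be an anisotropic epimorphism with kernel $N$.
Every finitely generated torsion-free module over $A=D(N)*\Gamma$ is
projective. In particular, $A$ is hereditary.
\end{theorem}

\begin{proof}
We may assume $\Gamma\neq0$. Suppose that such a module $Y$ has
projective dimension $d\geq1$. Then $X=\Ext^d_A(Y,A)$ is a non-zero left
module.

Let $C\subset\Gamma$ be a summand of corank one. The localization of $A$
at $A(C)\setminus\{0\}$ is a skew Laurent polynomial ring in one
variable over a skew field, so it is a principal ideal domain. Over it
$Y$ becomes free. As $\Ext$ of finitely generated modules commutes with
Ore localization, every element of $X$ is killed by a non-zero element
of $A(C)$.

Use the involution, which preserves each $A(C)$, to regard $X$ as a
right module. The annihilator of a non-zero element is then a large
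proper right ideal. This contradicts Lemma \ref{degen} and Proposition
\ref{nofd}.
\end{proof}

\section{Algebraic $L$-theory}

All rings in this section are $\Q$-algebras with involution. We recall
what we need from \cite{R80}. The symmetric and quadratic $L$-groups of
such a ring $R$ agree and are 4-periodic. Write $L_n(R)$ for the
projective $L$-groups, and
$$\cL_n(R)~=~L_n(R)\otimes\Q~.$$
The group $L_{2m}(R)$ is the Witt group of nonsingular
$(-1)^m$-hermitian forms on finitely generated projective modules. Over
a skew field the odd $L$-groups vanish, and a form which is zero in the
Witt group has a lagrangian.

A closed $n$-manifold over $BG$ has a symmetric signature
$\sigma^*(M)\in L_n(\Q[G])$. It is a bordism invariant, and it is
multiplicative for products of manifolds over products of groups. Let
$$w_G(M)~\in~\cL_n(D(G))$$
be its image. For $n=2m$ this is the class of the intersection form on
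$H_m(M;D(G))$.

Suppose that $R=R_0[t,t^{-1}]$ is a skew Laurent extension, with
$\overline{t}=t^{-1}$ and $R_0$ stable under the involution. There is an
exact sequence
\begin{equation}\label{wang}
\cL_n(R_0)\longrightarrow\cL_n(R)\stackrel{\partial}{\longrightarrow}
\cL_{n-1}(R_0)~,
\end{equation}
natural in $(R_0,t)$ \cite{R73,R98}. The $K$-theory decorations
contribute only 2-primary torsion and have disappeared. The map
$\partial$ cuts a Poincar\'e complex open along a fundamental domain for
$t$ and takes the class of the cut. In particular, let $R=\Q[G]$ be
graded by an epimorphism $\alpha:G\to\Z$. Then $\partial\sigma^*(M)$ is
the symmetric signature over $\Q[\ker\alpha]$ of a hypersurface dual to
$\alpha$, up to a universal sign.

\begin{theorem}\label{inj}
Let $\phi:G\to\Gamma$ be an anisotropic epimorphism with kernel $N$, and
let $A=D(N)*\Gamma$. Then $L_{2m}(A)\to L_{2m}(D(G))$ is injective.
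\end{theorem}

\begin{proof}
Let $(P,\lambda)$ be a nonsingular form over $A$ such that
$P\otimes_AD(G)$ has a lagrangian $V$. Put $K=P\cap V$. Since $D(G)$ is
the fraction field of $A$, the submodule $K$ spans $V$. Hence
$K^\perp=P\cap V^\perp=K$. The quotient $P/K$ is finitely generated and
torsion-free, so it is projective by Theorem \ref{hered}. Thus $K$ is a
direct summand, and it is a lagrangian of $(P,\lambda)$.
\end{proof}

The maps $\partial$ are defined over $A$ but not over its fraction
field. Theorem \ref{inj} allows us to use them nonetheless, two at a
time.

\begin{theorem}[Descent]\label{descent}
Let $\psi:G\to\Z^2$ be an epimorphism which factors through an
anisotropic homomorphism, and let $H=\ker\psi$. Let $M$ be a closed
$2m$-manifold over $BG$, and $F\subset M$ a regular fibre of the induced
map $M\to T^2$, regarded as a manifold over $BH$. If $w_G(M)=0$ then
$w_H(F)=0$.
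\end{theorem}

\begin{proof}
Write $\psi=\psi'\phi$, with $\phi:G\to\Gamma$ an anisotropic
epimorphism. By Theorem \ref{inj} the image of $\sigma^*(M)$ in
$\cL_{2m}(A)$ is zero. The map $\psi'$ exhibits $A$ as a twofold skew
Laurent extension of $A(\ker\psi')$, compatibly with the structure of
$\Q[G]$ over $\Q[H]$. Apply $\partial$ twice. By naturality the image of
$\sigma^*(F)$ in $\cL_{2m-2}(A(\ker\psi'))$ is zero. Finally,
$A(\ker\psi')\subseteq D(H)$.
\end{proof}

\section{Higher signatures}

The composite of an anisotropic homomorphism with any homomorphism into
its source is anisotropic. In particular $\cA$ is preserved by
restriction to subgroups.

\begin{theorem}\label{main}
Let $G$ satisfy Hypothesis \ref{hyp}, and let $M$ be a closed
$2m$-manifold over $BG$. If $w_G(M)=0$ then $\sign_x(M)=0$ for all
$x\in\cA(G)$.
\end{theorem}

\begin{proof}
The algebra $H^{\rm even}(\Gamma;\Q)$ is generated by products of two
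classes of degree one. So we may assume that $x=x_1\cup\dots\cup x_r$,
where each $x_i=\alpha_i\cup\beta_i$ is a product of two integral
classes pulled back along one anisotropic homomorphism. We use induction
on $r$, for all $G$ and $M$ at once.

For $r=0$ we must show that $\sign(M)=0$. The $L^2$-signature is a
homomorphism $\cL_{4k}(D(G))\to\R$. By Atiyah's $L^2$-index theorem it
sends $w_G(M)$ to $\sign(M)$; see \cite[\S5]{COT} and \cite{LS}.

Let $r\geq1$. If the image of $(\alpha_1,\beta_1):G\to\Z^2$ has rank less
than two then $x=0$. Otherwise let $\psi:G\to\Z^2$ be the epimorphism
onto this image. After rescaling, $x_1$ is the pullback by $\psi$ of the
generator of $H^2(\Z^2)$. The fibre $F$ of Theorem \ref{descent} is dual
to $x_1$ and has trivial normal bundle, so
$$\sign_x(M)~=~\pm\sign_{y}(F)~,\qquad y=(x_2\cup\dots\cup x_r)|_H~.$$
Since $w_H(F)=0$, the right hand side vanishes by induction.
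\end{proof}

Two closed manifolds over a space are related by {\it cutting and
pasting} if they are unions $W_1\cup_hW_2$ and $W_1\cup_{h'}W_2$ along
the boundaries, and their reference maps are homotopic on each $W_i$.

\begin{prop}\label{props}
{\rm (i)} The class $w_G$ is invariant under cutting and pasting, and it
vanishes on open books.\\
{\rm (ii)} Let $G$ be finitely generated torsion-free nilpotent. For any
homomorphism $\pi\to G$ the map $\Z[\pi]\to D(G)$ factors through
$\Sigma^{-1}\Z[\pi]$. If $f:M'\to M$ is a rational homology equivalence
of positive degree then $w_G(M')=w_G(M)$.
\end{prop}

\begin{proof}
(i) This is Novikov additivity. Let $M=W_1\cup W_2$ have dimension $2m$,
and let $U_i$ be the image of $H_m(W_i;D(G))$ in $H_m(M;D(G))$. By
duality and excision $U_1^\perp=U_2$. So $U_0=U_1\cap U_2$ is the radical
of each $U_i$, and
$$U_0^\perp/U_0~=~U_1/U_0\oplus U_2/U_0~.$$
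Hence $w_G(M)$ is the sum of the classes of the nonsingular parts of the
intersection forms of $W_1$ and $W_2$, which do not depend on the
gluing. An open book is the union of two copies of the product of the
page with an interval. The intersection form of such a product is zero,
because its homology comes from the boundary.

(ii) A bounded complex of finitely generated free $\Q[G]$-modules which
is acyclic over $\Q$ is acyclic over $D(G)$, by Strebel's lemma
(\cite{Strebel}, \cite[Proposition 2.10]{COT}). Applied to a square
matrix, this gives the first assertion. Applied to the mapping cone of
$f$, it shows that $f^*$ is an isomorphism in cohomology with
coefficients in $D(G)$. This isomorphism multiplies the cup product
pairing by the degree $d$. As $d>0$, the element
$\langle d\rangle-\langle1\rangle$ of the Witt ring of $\Q$ is torsion.
Therefore $w_G(M')=w_G(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
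The class $x$ involves finitely many anisotropic homomorphisms. Let $G$
be the image of $\pi$ in the product of the corresponding nilpotent
groups $Q$. Then $G$ is finitely generated torsion-free nilpotent, and
$x$ is pulled back from $\cA(G)$. By Theorem \ref{main}, applied to
$M\sqcup-M'$, two $2m$-manifolds with the same $w_G$ have the same
$\sign_x$. Parts (i) and (ii) now follow from Proposition \ref{props}.

For (iii) apply Theorem \ref{main} to $\pi$ itself. It gives
$w_\pi(M)\neq0$, so that $H_m(M;D(\pi))\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If (a) holds then $\phi$ is anisotropic, with $Q=G$, and Theorem \ref{B}
gives (b)--(e).

Otherwise there are commuting $a,b\in G$ and a class
$x\in\phi^*H^2(\Gamma;\Q)$ which is non-zero on the torus $T^2\to BG$
that they define. The manifold $M=T^2\times\C P^2$ has
$\sign_x(M)\neq0$. It fibres over the circle and is $L^2$-acyclic, so
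(d) and (e) fail. Cutting it along two fibres and regluing, we can
replace $(a,b)$ by $(1,b)$, for which $\sign_x=0$. So (c) fails.

For (b) take a smooth knot $S^7\subset S^9$ with a Seifert manifold of
non-zero signature \cite{Levine}. Its exterior has a homology
equivalence to $D^8\times S^1$ which is the identity on the boundary.
Surgery on the knot therefore gives a degree one homology equivalence
$Y\to S^8\times S^1$, such that the fibre of $Y\to S^1$ is the capped
Seifert manifold. Then $Y\times S^1\to S^8\times T^2$ is a homology
equivalence which changes $\sign_x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(i) Let $\phi:\pi=\pi_1(M)\to\Gamma$ be the epimorphism with
$\Gamma\otimes\Q=V^*$, and let $N$ be its kernel. Let $Z$ be the
quotient of $N/[\pi,N]$ by its torsion subgroup. Then $\phi$ factors
through a finitely generated central extension $Q$ of $\Gamma$ by $Z$.
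The five term sequence gives an exact sequence
$$H_2(M;\Q)\longrightarrow\Lambda^2V^*\longrightarrow Z\otimes\Q~,$$
in which the second map is the commutator pairing of $Q$. If $a,b\in Q$
commute, the exterior product of their images comes from $H_2(M;\Q)$ and
so is zero. Thus $\phi$ is anisotropic.

(ii) The hypothesis of (i) holds for a closed surface $S$ of genus two
with $V=H^1(S;\Q)$, since the symplectic form is not decomposable. Let
$Q$ be the resulting group, and $G=Q^m$. The product $S^m$ is stably
parallelizable, and a class in $\cA(G)$ is non-zero on $[S^m]$. Framed
surgeries on finitely many circles make the fundamental group equal to
$G$. Now apply Theorem \ref{B} and the bordism invariance of $\sign_x$.
\end{proof}

\begin{example}
The integral quaternionic Heisenberg group is a central extension of the
integral quaternions $\Gamma=\Z^4$ by $\Z^3$, with commutator pairing
proportional to ${\rm Im}(\overline{a}b)$. The pairing vanishes only if
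$a$ and $b$ are linearly dependent, so the projection to $\Gamma$ is
anisotropic. The image of $H^2(\Gamma;\Q)$ in the cohomology of the
group has dimension $6-3=3$.
\end{example}

\begin{example}\label{bundle}
Descent also detects classes which are not polynomials in classes of
degree one. Keep $S$ and $Q$ as above, and choose $\psi:Q\to\Z^2$ so that
$S\to T^2$ has degree one. Let $\Z^2$ act on $S$, fixing a base point,
by Dehn twists in two disjoint curves which span a lagrangian of
$H_1(S)$. Let $M$ be the $S$-bundle over $S$ with monodromy $\psi$. It
maps to $BG$, where $G=Q\rtimes Q$ is torsion-free nilpotent because the
action is unipotent.

The invariant classes in the first cohomology of the fibre form a
lagrangian, so every product of four classes in $H^1(M;\Q)$ is zero.
However, Theorem \ref{descent} applies to $\psi$, with $F=S$ and
$H=Q\times\ker\psi$. Theorem \ref{main} gives $w_H(S)\neq0$, so that
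$w_G(M)\neq0$.
\end{example}

\section{$L^2$-acyclic manifolds}

Theorem \ref{E} needs an upper bound for what survives, and a surgery
argument.

\begin{prop}\label{upper}
Let $G$ be a finitely generated torsion-free group with a central
subgroup $Z$ such that $\Gamma=G/Z$ is free abelian. Let $M$ be a closed
manifold over $BG$ of even dimension. If $\sign_x(M)=0$ for all $x$
pulled back from $H^{\rm even}(\Gamma;\Q)$ then $w_G(M)=0$.
\end{prop}

\begin{proof}
Let $k$ be the fraction field of $\Q[Z]$, and $A=k*\Gamma\subseteq D(G)$.
Lift a basis of $\Gamma$ to $t_1,\dots,t_n\in G$. For
$S\subseteq\{1,\dots,n\}$ let $G_S$ be generated by $Z$ and the $t_i$
with $i\notin S$, and let $A_S$ be the subring generated by $k$ and
$G_S$. Compose the maps $\partial$ of \eqref{wang} for the indices
$i\in S$, starting with the largest, to obtain
$$\partial_S~:~\cL_q(A)\longrightarrow\cL_{q-|S|}(A_S)~.$$

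For a character $\chi:Z\to U(1)$ let $\tau_\chi$ be the trace on $G_S$
which is $\chi$ on $Z$ and zero elsewhere. Call $\chi$ {\it generic} if
it is injective on $\Q[Z]$. In that case $A_S$ maps to the finite von
Neumann algebra of $\tau_\chi$, preserving the involution. This defines
a signature $s_\chi$ on the even $L$-groups of $A_S$, a skew-hermitian
form being first multiplied by $\sqrt{-1}$. The signatures are
compatible with the inclusions among the rings $A_S$.

We claim that $y\in\cL_q(A)$ is zero if $s_\chi(\partial_Sy)=0$ for all
generic $\chi$ and all $S$ with $q-|S|$ even. The proof is by induction
on $n$.

Let $n=0$, so that $A=k$. The claim is clear if $q$ is odd or if
$k=\Q$. Otherwise the involution of $k$ is non-trivial, and after
scaling $y$ is a multiple of the class of a hermitian form. Such a form
is determined by its trace form over the fixed field $k_0$. By Pfister's
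theorem it is torsion if the trace form has signature zero at all
orderings of $k_0$; see \cite{Scharlau} for these facts. It suffices to
test the archimedean orderings, which are dense because $k_0$ is
finitely generated over $\Q$. At such an ordering, either $k$ splits and
the signature is zero, or $k$ embeds in $\C$ compatibly with complex
conjugation. In the second case the embedding comes from a generic
character $\chi$, and the signature is $\pm2s_\chi$.

Let $n\geq1$. The element $\partial_{\{n\}}y$ satisfies the hypothesis
over $A_{\{n\}}$, and so is zero. By \eqref{wang}, $y$ is the image of
some $y'\in\cL_q(A_{\{n\}})$. By naturality
$s_\chi(\partial_Sy')=s_\chi(\partial_Sy)$ whenever $n\notin S$. Hence
$y'=0$, proving the claim.

Now let $y$ be the image of $\sigma^*(M)$, and let $|S|$ be even. Then
$\partial_Sy$ is the image of $\pm\sigma^*(F_S)$, where $F_S$ is a
regular fibre of the map $M\to T^{|S|}$ given by the coordinates in $S$.
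By assumption $\sign(F_S)=0$.

Represent $\sigma^*(F_S)$ by a nonsingular form over $\Q[G_S]$. Its
positive and negative spectral projections are matrices over the maximal
group $C^*$-algebra, so its signature is a continuous function of the
trace. The trace $\tau_\chi$ is a pointwise limit of normalized
characters of finite-dimensional unitary representations. To see this,
approximate $\chi$ by characters $\chi'$ of finite order, and induce
$\chi'$ to finite quotients of the residually finite group
$G_S/\ker\chi'$. For a finite-dimensional unitary representation the
normalized twisted signature is $\sign(F_S)$, by the Atiyah--Singer
theorem. Thus $s_\chi(\partial_Sy)=0$. The claim gives $y=0$, and so
$w_G(M)=0$.
\end{proof}

\begin{prop}\label{surgery}
Let $G\neq1$ be finitely generated torsion-free nilpotent, and let $M$
be a closed $2m$-manifold over $BG$ with $m\geq3$. If $w_G(M)=0$ then a
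positive multiple of $M$ is bordant over $BG$ to an $L^2$-acyclic
manifold.
\end{prop}

\begin{proof}
Write $D=D(G)$. After passing to a multiple, the Witt class of $M$ is
zero. Use the stable normal bundle to map $M$ to $X=BG\times BSO$, and
make this map $m$-connected by surgery \cite[Theorem 1.2]{Wall}. Since
$D$ is flat over $\Z[G]$ and $\Z\otimes_{\Z[G]}D=0$, we have
$H_*(X;D)=0$. Hence $H_i(M;D)=0$ for $i<m$, and by duality also for
$i>m$. The Hurewicz theorem gives
$$H_m(M;D)~=~\pi_{m+1}(X,M)\otimes_{\Z[G]}D~.$$

Clearing denominators, choose $x_1,\dots,x_p\in\pi_{m+1}(X,M)$ which form
a basis of a lagrangian $V$ of $H_m(M;D)$. They are represented by
framed immersed $m$-spheres. Their intersection numbers
$\lambda(x_i,x_j)\in\Z[G]\subset D$ are zero. By \cite[Theorem
5.2]{Wall} the self-intersections satisfy
$$2\mu(x_i)=\lambda(x_i,x_i)=0~,\qquad
\mu(2x_i)=2\mu(x_i)+\lambda(x_i,x_i)=0$$
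in $\Z[G]/\{a-(-1)^m\overline{a}\}$. As $m\geq3$, the classes $2x_i$ are
represented by disjoint framed embedded spheres. Surgery on these gives
a bordant manifold $M'$. The classes are independent and the
intersection form is nonsingular, so $H_i(M';D)=0$ for $i\neq m$, and
$H_m(M';D)=V^\perp/V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Condition (a) says that $w_G(M)=0$. It implies (b) by Theorem
\ref{main}. It follows from (c) by bordism invariance, and for $m\geq3$
it implies (c) by Proposition \ref{surgery}. It remains to deduce (a)
from (b).

Let $p_i:H_*(G_i;\Q)\to H_{\rm even}(\Gamma_i;\Q)$ be the natural map in
even degrees and zero in odd degrees. Choose a homogeneous basis of
$H_*(G_i;\Q)$ which contains a basis of $\ker p_i$. After rescaling, the
basis elements are represented by stably framed manifolds over $BG_i$. A
manifold $M_i$ representing a basis element in $\ker p_i$ has
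$w_{G_i}(M_i)=0$. In odd dimensions this is because the $L$-group is
zero, and in even dimensions it is Proposition \ref{upper}.

The products $M_\alpha=M_1\times\dots\times M_r$ of the chosen manifolds
form a basis of $\Omega_*(BG)\otimes\Q$ over $\Omega_*\otimes\Q$. Write
$[M]=\sum_\alpha Y_\alpha\times M_\alpha$. The skew fields $D(G_i)$
commute with each other in $D(G)$, and $\cL_*(\Q)$ is detected by the
signature. So the product formula gives
$$w_G(M)~=~\sum_\alpha\sign(Y_\alpha)\,w_G(M_\alpha)~,$$
and it shows that $w_G(M_\alpha)=0$ if some factor of $M_\alpha$ lies in
$\ker p_i$. The remaining $M_\alpha$ have linearly independent images in
$\bigotimes_iH_{\rm even}(\Gamma_i;\Q)$. Since
$$\sign_x(M)~=~\sum_\alpha\sign(Y_\alpha)\langle x,[M_\alpha]\rangle~,$$
condition (b) gives $\sign(Y_\alpha)=0$ for each of them. Thus
$w_G(M)=0$.
\end{proof}

\end{document}
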